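\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\mart}{\mathsf m}
\newcommand{\form}{\mathsf B}
\newcommand{\one}{\mathbf 1}

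\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[SKT fluctuations at every algebraic scale]
{Gaussian fluctuations of the moderately interacting
Shigesada--Kawasaki--Teramoto particle system at every algebraic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the particle system, with $N$ particles per species and interaction radius $\eta$, whose
limit is the Shigesada--Kawasaki--Teramoto (SKT) cross-diffusion system. Huber recently proved a
functional central limit theorem for it when $\eta^{-1}$ grows at most like a power of $\log N$ and the
nonlinearity is small. For smooth data we prove the theorem for $\eta=N^{-\beta/d}$ and every
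$\beta\in(0,1)$, with the empirical measure centred at its mean. If the nonlinearity is analytic, the
condition $N\eta^d\ge(\log N)^9$ suffices. Smallness is replaced by a spectral condition, which always
holds for the classical SKT model with nonnegative kernels. The mean differs from the solution $u_\eta$ of
the mollified equation by an explicit term of order $(N\eta^d)^{-1}$. Centring at $u_\eta$ is therefore
valid when $N\eta^{2d}\to\infty$, which we prove without additional smoothness, and this threshold is
sharp. The main estimate is a variance bound for polynomials of the empirical measure at the scale of
the interaction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{The system and the field}

The model is that of Chen, Daus, Holzinger and J\"ungel \cite{CDHJ21}. There are $n$ species in $\R^d$,
$d\ge1$, with $N$ particles each. Given diffusivities $\sigma_i$, kernels
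$B^\eta_{ij}=\eta^{-d}B_{ij}(\cdot/\eta)$ and a modification $f_\eta$ of a nonlinearity $f$, the
particles solve
\begin{equation}\label{eq:particles}
 \dd X_{l,i}=X_{l,i}\dd t+(2\Theta^N_{l,i})^{1/2}\dd W_{l,i},\qquad
 \Theta^N_{l,i}:=\sigma_i+\sum_{j=1}^nf_\eta\Big(\frac1N\sum_{l':\,(l',j)\ne(l,i)}B^\eta_{ij}(X_{l,i}-X_{l',j})\Big).
\end{equation}
Their empirical measures are $\mu^N_i:=\frac1N\sum_l\delta_{X_{l,i}}$. The mollified mean-field equation is
\begin{equation}\label{eq:nonloc}
 \pa_tu_{\eta,i}+\diver(xu_{\eta,i})
 =\Delta\Big(u_{\eta,i}\Big(\sigma_i+\sum_jf_\eta(B^\eta_{ij}*u_{\eta,j})\Big)\Big),\qquad u_{\eta,i}(0)=u_{0,i}.
\end{equation}
Replacing $f_\eta(B^\eta_{ij}*u_{\eta,j})$ by $f(a_{ij}u_j)$, where $a_{ij}:=\int B_{ij}$, gives the SKT
system. We write $u$ for its solution and $\Theta_i:=\sigma_i+\sum_jf(a_{ij}u_j)$. With
$\widehat B(\zeta):=\int e^{-\mathrm i\zeta\cdot x}B(x)\dd x$, perturbations of frequency $\zeta/\eta$ are
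governed by the matrix
\begin{equation}\label{eq:symbol}
 \mathbf A_{ij}(t,x,\zeta):=\delta_{ij}\Theta_i+u_i\,f'(a_{ij}u_j)\,\widehat B_{ij}(\zeta).
\end{equation}
The candidate for the limit of the fluctuations is the mild solution $V$ of
\begin{equation}\label{eq:OU}
 \dd V_i=\Big(-\diver(xV_i)+\Delta\sum_j\mathbf A_{ij}(t,x,0)V_j\Big)\dd t+\dd M_i,\qquad V(0)=V^0 .
\end{equation}
Here $V^0$ is the Gaussian limit of $\sqrt N(\mu^N(0)-u_0)$. The process $M$ is a continuous centred
Gaussian martingale, independent of $V^0$, with brackets
$\br{M_i(\cdot,\varphi),M_j(\cdot,\psi)}_t=\delta_{ij}\int_0^t\br{u_i,2\Theta_i\na\varphi\cdot\na\psi}\dd s$.
Its counterpart at finite $N$ is
\[
 M^N_i(t,\varphi):=N^{-1/2}\sum_l\int_0^t(2\Theta^N_{l,i})^{1/2}\na\varphi(X_{l,i})\cdot\dd W_{l,i}.
\]

Huber \cite[Thm.~1.1]{Hub26} proved that $(\sqrt N(\mu^N-u_\eta),M^N)\Rightarrow(V,M)$ when $f$ is small
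and nonnegative on $\R$, and $\eta^{-2(d+1+\alpha)}\le\delta\log N$, where
$\mathrm{Lip}(f_\eta)\le\eta^{-\alpha}$ and $\delta$ is small. This excludes all algebraic scales, and it
excludes the classical nonlinearity $f(s)=s$. We remove both restrictions.

\subsection*{Why the centring has to change}

A particle has about $N\eta^d$ neighbours. We put
\[
 \eps:=(N\eta^d)^{-1},
\]
so that the moderate regime is $\eta\to0$, $\eps\to0$. The field $B^\eta_{ij}*\mu^N_j$ fluctuates by
$\sqrt\eps$, and the nonlinear terms in the equation for $\mu^N-u_\eta$ have size $\eps$. They are
negligible at order $N^{-1/2}$ if $N\eta^{2d}\to\infty$. Beyond this threshold they exceed the fluctuations
we want to describe, and we have to prove that they are deterministic up to $o(N^{-1/2})$.

Their leading part is explicit. Let $\Sigma(t,x,\zeta)$ solve the Lyapunov equation
$\mathbf A\Sigma+\Sigma\mathbf A^{\!\top}=2\diag(u_i\Theta_i)$, and put
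\begin{equation}\label{eq:b}
 b_i:=\sum_j\int_{\R^d}\Big[f'(a_{ij}u_j)\,\widehat B_{ij}\,(\Sigma_{ij}-\delta_{ij}u_i)
 +\tfrac12u_if''(a_{ij}u_j)\,\widehat B_{ij}^{\,2}\,\Sigma_{jj}\Big]\frac{\dd\zeta}{(2\pi)^d}.
\end{equation}
Let $\mathsf v$ be the mild solution of \eqref{eq:OU} with zero initial value and with $\Delta b_i\dd t$ in
place of $\dd M_i$. For one species, with $f'$ and $f''$ evaluated at $a_{11}u$,
\begin{equation}\label{eq:b1}
 b=u^2\big(\tfrac12\Theta f''-f'^2\big)\int_{\R^d}\frac{\widehat B^{\,2}}{\Theta+uf'\widehat B}\,\frac{\dd\zeta}{(2\pi)^d}.
\end{equation}

\subsection*{Results}

The hypotheses are stated in Assumption~\ref{ass:main}. They ask for regular solutions on $[0,T]$, and for
the spectrum of \eqref{eq:symbol} to stay in the open right half-plane, away from the imaginary axis. They
follow from those of \cite{Hub26}. The spectral condition holds for $f(s)=s$ with any nonnegative kernels and
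any number of species (Remark~\ref{rem:examples}). With $\|v\|_{H^m_a}:=\|\br x^av\|_{H^m}$, put
\[
 \cH:=H^{-\lfloor d/2\rfloor-5}_{-1},\qquad \cK:=H^{-2d-7}_{-d}.
\]
The first space is the one used in \cite{Hub26}.

\begin{theorem}[Main theorem]\label{thm:main}
Let Assumption~\ref{ass:main} hold.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $N\eta^{2d}\to\infty$, then $\big(\sqrt N(\mu^N-u_\eta),M^N\big)\Rightarrow(V,M)$ in
$C([0,T];\cH^n)^2$.
\item Let the data be smooth. Suppose that either
\begin{enumerate}[label=\normalfont(\alph*)]
\item $N\eta^d\ge N^\delta$ for some $\delta>0$, or
\item $N\eta^d\ge(\log N)^9$, and $f$ is real analytic on the interval $I$ of \ref{H2}.
\end{enumerate}
Then $\big(\sqrt N(\mu^N-\E\mu^N),M^N\big)\Rightarrow(V,M)$ in $C([0,T];\cK^n)^2$.
\item If the data are smooth and $N\eta^d\ge(\log N)^9$, then $N\eta^d(\E\mu^N-u_\eta)\to\mathsf v$ in
$C([0,T];\cK^n)$.
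\end{enumerate}
\end{theorem}

For $\eta=N^{-\beta/d}$, part (i) covers $0<\beta<\frac12$ and part (ii) covers $0<\beta<1$.

\begin{corollary}[The threshold is sharp]\label{cor:sharp}
Under the hypotheses of Theorem~\ref{thm:main}\textup{(ii)}, the following hold in $C([0,T];\cK^n)$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $N\eta^{2d}\to c\in(0,\infty)$, then $\sqrt N(\mu^N-u_\eta)\Rightarrow V+c^{-1/2}\mathsf v$.
\item If $b\not\equiv0$, then $\mathsf v\not\equiv0$. If moreover $N\eta^{2d}\to0$, then
$\sqrt N(\mu^N-u_\eta)$ is not tight.
\item If $d=1$, $N\eta^2\to\infty$ and $N\eta^4\to0$, then $\sqrt N(\mu^N-u)\Rightarrow V$.
\end{enumerate}
\end{corollary}

By \eqref{eq:b1}, $b\not\equiv0$ for one species with $f(s)=s$ and $0\le B\not\equiv0$. The proof also gives
a uniform law of large numbers. If $N\eta^d\ge(\log N)^9$, then by Proposition~\ref{prop:LLN}
\[
 \sup_{t\le T}\|B^\eta_{ij}*(\mu^N_j-u_{\eta,j})(t)\|_{L^\infty}\le C(\log N)^2(N\eta^d)^{-1/2}
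\]
with probability at least $1-e^{-(\log N)^2}$.

\emph{What is not proved.} The window $1\ll N\eta^d<(\log N)^9$ remains open, and we do not claim that the
exponent $9$ is optimal. Our argument controls the density on all cells of side $\eta$ at once, so it cannot
avoid some logarithm. We do not extend the additional tightness statement of \cite{Hub26} in a weak $L^2$
topology in time.

\subsection*{Related work, and what is new}

The closest result is \cite{Hub26}, and Theorem~\ref{thm:main}(i) contains its convergence statement. The
logarithmic scale enters there through a pathwise coupling with independent particles. Remark~C.1 of that
paper notes that no coupling estimate is known which avoids this loss when the interaction is in the diffusion
coefficient. We use no coupling. From \cite{Hub26} we take the limit equation, the mild formulation around
$u_\eta$, and the dilation that removes the drift.

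Two earlier central limit theorems reach algebraic scales. Both concern one species, with interaction in the
drift and additive noise, so neither is a special case of ours. Oelschl\"ager \cite{Oel87} treats the viscous
porous medium equation for $\beta<\frac d{2(d+2)}$. Chen, Holzinger and J\"ungel \cite{CHJ} treat Riesz
potentials $|x|^{-\lambda}$ for $\eta=N^{-\varpi}$ with $\varpi<1/(8\lambda+12)$. In both papers the nonlinear
remainder is itself $o(N^{-1/2})$. Jourdain and M\'el\'eard \cite{JM98} allow interaction in the diffusion
coefficient, at a logarithmic scale, and obtain a deterministic limit for the fluctuations. Kim and Park
\cite{KP26} recently proved a law of large numbers for a gradient-flow particle approximation of the porous
medium equation whenever $N\eta^d\to\infty$. A lattice derivation of the SKT system is given in \cite{BMM}. We
know of no earlier central limit theorem for moderately interacting diffusions with $\beta\ge\frac12$.

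Several tools have precedents. Semigroup estimates for mollified empirical measures are used in \cite{FLO19}.
A recursion for polynomial observables, based on It\^o's formula and backward test functions, appears in the
work of Cornalba and Fischer \cite{CF} and, with a stopping time and a smooth interaction, in \cite{CFIR}.
Resampling inequalities for the initial data are used for mean-field dynamics in \cite{Due21,BD}. Averaging
over signs to extract the diagonal of a multilinear form is a classical device of Banach space theory. What is
new is a class of multilinear forms at scale $\eta$ on which the recursion closes, with a gain of a power of
$N\eta^d$ at each step. The resulting Theorem~\ref{thm:var} plays the part of a Boltzmann--Gibbs principle. It
needs neither an invariant measure nor an average in time.

\subsection*{Method, in one paragraph}

We measure $h=\mu^N-u_\eta$ by its negative Sobolev norms on cells of side $\eta$, summed over the cells in
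$\ell^2$ and in $\ell^\infty$. In these norms the nonlinearity is a smooth map with bounds independent of
$\eta$, and the linearised flow absorbs the Laplacian in front of it at the cost of a logarithm. A bootstrap
shows that $h$ has size $\sqrt\eps$, up to logarithms, which gives (i). For (ii) we consider multilinear forms
that are bounded when any one argument is measured in $\ell^2$ and the others in $\ell^\infty$. It\^o's formula
maps this class into itself. Each such polynomial of degree $m$ in $h$ then has standard deviation roughly
$N^{-1/2}\eps^{(m-1)/2}$. For (iii) we freeze the coefficients at scale $\eta$ and compute the local
covariance of $h$.

\subsection*{Structure}

Section~\ref{sec:setting} gives the hypotheses and the norms, and Section~\ref{sec:evol} the linear estimates.
Section~\ref{sec:LLN} contains the bootstrap. Sections~\ref{sec:var} and~\ref{sec:mean} treat the variance and
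the mean of the nonlinear remainder. Section~\ref{sec:proof} proves the results above. Appendix~\ref{sec:app}
contains the resolvent estimate and constructs $u_\eta$ without smallness.

\section{The setting and the local norms}\label{sec:setting}

\begin{assumption}[Standing assumptions]\label{ass:main}
Put $k_0:=\lfloor\frac d2\rfloor+3$, and let $\eta=\eta(N)\to0$.
\begin{enumerate}[label=\normalfont(H\arabic*)]
\item\label{H1} \emph{The data.} $\sigma_i>0$, and each $B_{ij}$ is smooth, radial and supported in the unit
ball. The $W_{l,i}$ are independent $(\mathcal F_t)$-Brownian motions. The $X_{l,i}(0)$ are independent and
$\mathcal F_0$-measurable, with densities $u_{0,i}$.
\item\label{H2} \emph{The limit.} The SKT system has a solution $u\in L^\infty(0,T;H^{k_0+1})$ whose components
are probability densities. On an open interval $I$ containing the closure of the range of every $a_{ij}u_j$,
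we have $f\in C^{k_0+3}(I)$, and $f_\eta=f$ for small $\eta$. Outside $I$, $f_\eta$ is arbitrary, provided that
\eqref{eq:particles} has a solution on $[0,T]$. We fix one such solution.
\item\label{H3} \emph{Stability.} There is $c>0$ such that all eigenvalues of $\mathbf A(t,x,\zeta)$ have real
part at least $c$, for all $t\le T$ and $x,\zeta\in\R^d$.
\item\label{H4} \emph{The nonlocal solution.} For small $\eta$, \eqref{eq:nonloc} has a solution $u_\eta$,
bounded in $L^\infty(0,T;H^{k_0+1})$ uniformly in $\eta$, and $u_\eta\to u$ in $L^\infty(0,T;L^2)$.
\end{enumerate}
We call the data \emph{smooth} if also $f\in C^\infty(I)$ and $u\in L^\infty(0,T;H^m)$ for every $m$.
\end{assumption}

For smooth data, \ref{H4} follows from \ref{H1}--\ref{H3}, with any Sobolev index in place of $k_0+1$. This is
Proposition~\ref{prop:ueta}.

\begin{remark}[Two classes of examples]\label{rem:examples}
\emph{(i) The hypotheses of \cite{Hub26}.} They give \ref{H1}, \ref{H2} and \ref{H4}, with the Sobolev index
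$s\ge k_0+3$; see \cite[Remark~2.2, Lemma~2.5]{Hub26}. They also give $\Theta_i\ge\min_j\sigma_j$ and
$\sum_j|u_if'(a_{ij}u_j)\widehat B_{ij}|\le\frac14\min_j\sigma_j$. So \ref{H3} holds by Gershgorin's theorem.

\emph{(ii) Large data.} Let $B_{ij}\ge0$ and $s|f'(s)|\le f(s)$ for $s\ge0$. This includes $f(s)=s$, for which
no cut-off is needed. Where all $u_i>0$, conjugation by $\diag(u_i)$ turns $\mathbf A$ into the matrix with
entries $\delta_{ij}\Theta_i+u_jf'(a_{ij}u_j)\widehat B_{ij}$. Since $|\widehat B_{ij}|\le a_{ij}$, the absolute
values of the second terms in row $i$ sum to at most $\Theta_i-\sigma_i$. Gershgorin's theorem and continuity
give \ref{H3} with $c=\min_i\sigma_i$. So Theorem~\ref{thm:main} applies to the classical SKT model on every
time interval on which it has a smooth solution.
\end{remark}

\emph{Conventions.} From now on $N\eta^d\ge(\log N)^9$ and $N$ is large. This covers
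Theorem~\ref{thm:main}(i), where $N\eta^d\ge\sqrt N$ eventually. We take $k:=k_0$ for part (i), and $k:=d+3$ for
parts (ii) and (iii). In both cases $k>\frac d2+2$. We put
\begin{equation}\label{eq:param}
 L:=\log N,\qquad \rho:=\sqrt\eps\,L^2\le L^{-5/2},\qquad \theta:=N^{-6k-6}.
\end{equation}
Constants $C$ do not depend on $N$ or $\eta$. Distributions are $\R^n$-valued unless the context says
otherwise, and $\delta^i_y$ is the Dirac mass at $y$ in the $i$-th component.

\medskip
\emph{Removing the drift.} As in \cite[Appendix~B]{Hub26}, we replace $X_{l,i}$ by $e^{-t}X_{l,i}$, and each
density $v(t,x)$ by $e^{dt}v(t,e^tx)$. We keep the same letters, and return to the original variables only in
Section~\ref{sec:proof}. The particles now solve $\dd X_{l,i}=(2e^{-2t}\Theta^N_{l,i})^{1/2}\dd W_{l,i}$, and the
kernels become $K^\eta_{ij}:=\eta^{-d}K_{ij}(t,\cdot/\eta)$ with $K_{ij}(t,x):=B_{ij}(e^tx)$. Put
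\[
 w_{ij}:=K^\eta_{ij}*u_{\eta,j},\qquad
 \Theta^\eta_i:=e^{-2t}\Big(\sigma_i+\sum_jf(w_{ij})\Big),\qquad
 g^\eta_{ij}:=e^{-2t}u_{\eta,i}f'(w_{ij}).
\]
Then $\pa_tu_{\eta,i}=\Delta(\Theta^\eta_iu_{\eta,i})$. The linearisation of this equation is
$\pa_tv=\Delta\cA_\eta(t)v$, where
\begin{equation}\label{eq:Aop}
 (\cA_\eta v)_i:=\Theta^\eta_iv_i+\sum_jg^\eta_{ij}\,K^\eta_{ij}*v_j,\qquad
 A_\eta(t,x,\zeta):=\diag(\Theta^\eta_i)+\big(g^\eta_{ij}\widehat K_{ij}(t,\zeta)\big)_{ij}.
\end{equation}
At $\eta=0$ we read $u$ for $u_\eta$, and multiplication by $\int K_{ij}$ for $K^\eta_{ij}*$. Then
$A_0(t,x,\zeta)=e^{-2t}\mathbf A(t,e^tx,e^{-t}\zeta)$.

By its equation, $u_\eta$ is Lipschitz in time with values in $H^{k-1}$. Interpolation and the usual composition
estimates then give the following, uniformly in small $\eta\ge0$. The functions $u_\eta$, $g^\eta_{ij}$ and
$\Theta^\eta_i-e^{-2t}(\sigma_i+nf(0))$ are bounded in $L^\infty(0,T;H^{k+1})\cap C^{1/2}([0,T];H^k)$, and they
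converge in $L^\infty(0,T;H^k)$ as $\eta\to0$. The $w_{ij}$ take values in a fixed compact subset of $I$. The
matrices $A_\eta$ satisfy \ref{H3}, with a smaller $c$.

\medskip
\emph{The local norms.} Fix $0\le\chi\in C^\infty_c((-1,1)^d)$ with $\sum_{q\in\Z^d}\chi(\cdot-q)=1$. For a
scale $\ell\in(0,1]$, an integer $m$ and $p\in[1,\infty]$, put
\[
 T_qv:=\chi(\cdot-q)\,v(\ell\,\cdot),\qquad
 \|v\|_{m,p}:=\ell^{d/p}\,\big\|\big(\|T_qv\|_{H^m}\big)_{q\in\Z^d}\big\|_{\ell^p(\Z^d)},
\]
and let $\cE^m_p$ be the corresponding space. A \emph{cell} is a cube $\ell(q+[0,1)^d)$. Unless we say
otherwise, $\ell=\eta$. We abbreviate $\tn v:=\|v\|_{-k,2}+\|v\|_{-k,\infty}$.

\begin{lemma}[Properties of the local norms]\label{lem:norms}
Let $m>\frac d2$. The following hold with constants independent of $\ell$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\|v\|_{\pm m,2}\simeq\ell^{d/2}\|v(\ell\,\cdot)\|_{H^{\pm m}}$. Each of $\|\cdot\|_{m,p}$ and
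$\|\cdot\|_{-m,p'}$ is equivalent to the norm dual to the other, with test functions in $C^\infty_c$.
Translations are uniformly bounded, so convolution with a finite measure has norm at most $C$ times its total
variation.
\item $\|gv\|_{\pm m,p}\le C\|g\|_{m,p_1}\|v\|_{\pm m,p_2}$ if $\frac1p=\frac1{p_1}+\frac1{p_2}$. If $g$ takes
values in a compact interval $I'$, then $\|F(g)\|_{m,\infty}\le C\|F\|_{C^m(I')}(1+\|g\|_{m,\infty})^m$.
\item $\|g\|_{m,2}+\|g\|_{m,\infty}\le C\|g\|_{H^m}$, and $\|v\|_{H^{-m}}\le C\|v\|_{-m,p}$ for $p=1,2$.
\item For $\ell=\eta$, $\|K^\eta_{ij}*v\|_{m,p}\le C\|v\|_{-m,p}$ and $\tn v\le CN^{2k}\|v\|_{H^{-k}}$.
\item If $y_q$ lies in the $q$-th cell and $j\in\{0,1\}$, then
$\|\sum_qc_q\na^j\delta_{y_q}\|_{-k,p}\le C\ell^{-d/p'-j}\|c\|_{\ell^p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i), (ii), (v) and the first bound in (iv) reduce to $\ell=1$ by scaling. There they are the standard facts
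that $H^{\pm m}$ can be localised with a partition of unity, that $H^m$ is an algebra acting on $H^{-m}$ and
obeying Moser's estimate, and that $\na\delta_y\in H^{-k}$. For (iii), the norm of $g(\ell\,\cdot)$ in $H^m$ of a
ball of fixed radius is at most $C\|g\|_{L^\infty}+C\ell^{m-d/2}\|\na^mg\|_{L^2}$. The rest of (iii) follows from
(i). Finally, $\|v\|_{-k,2}\le C\eta^{-k}\|v\|_{H^{-k}}$, $\|v\|_{-k,\infty}\le\eta^{-d/2}\|v\|_{-k,2}$ and
$\eta^{-1}\le N$.
\end{proof}

\section{The evolution family}\label{sec:evol}

This section collects the linear estimates. The bound on $S_\eta\Delta$ in part (ii) below is what allows a
nonlinearity of the same order as the principal part.

\begin{proposition}[Evolution family]\label{prop:evol}
For small $\eta\ge0$ there is an evolution family $S_\eta(t,s)$, $0\le s\le t\le T$, with the following
properties.
\begin{enumerate}[label=\normalfont(\roman*)]
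\item It is uniformly bounded on $H^{-m}$ for $k-1\le m\le k+2$. For $\phi\in H^{k+2}$, the function
$\Phi(s):=S_\eta(t,s)^*\phi$ is the unique solution in $C([0,t];H^{k+2})\cap C^1([0,t];H^k)$ of
$\pa_s\Phi+\cA_\eta^*\Delta\Phi=0$, $\Phi(t)=\phi$. Moreover
$\pa_tS_\eta(t,s)^*\phi=S_\eta(t,s)^*\cA_\eta(t)^*\Delta\phi$.
\item For $\eta>0$, $p\in\{2,\infty\}$, $v\in H^{-k}$ and $\alpha\le d$,
\[
 \|S_\eta(t,s)v\|_{-k,p}+(t-s)^{1/2}\|S_\eta(t,s)\pa_\alpha v\|_{-k,p}+(t-s)\|S_\eta(t,s)\Delta v\|_{-k,p}
 \le C_0\|v\|_{-k,p}.
\]
\item For $\eta>0$, $j\in\{0,1\}$ and $r:=(t-s)/\eta^2$,
\[
 \sup_y\|S_\eta(t,s)\na^j\delta^i_y\|^2_{-k,2}\le C\eta^{-d-2j}(1+r)^{-j-1/2}.
\]
\item As $\eta\to0$, $S_\eta^*-S_0^*\to0$ in $\mathcal L(H^{k+2},H^{k-1})$, uniformly in $(t,s)$. On $H^{-k-2}$,
each $S_\eta$ is strongly continuous in $(t,s)$, and $S_\eta\to S_0$ strongly, uniformly in $(t,s)$.
\end{enumerate}
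\end{proposition}

\begin{proof}
We apply the classical Theorem~\ref{thm:ST} to the backward equation and then dualise.

\emph{(i) and (ii).} Let $E=\cE^m_p$ with $m\in\{k-1,k\}$ and $p\in\{1,2\}$, at the scale $\ell=\eta$ or at a small
fixed scale. At a fixed scale, $\cE^m_2=H^m$. Lemma~\ref{lem:res} gives the resolvent estimate for
$\cA_\eta(t)^*\Delta$ on $E$. The map $t\mapsto\cA_\eta(t)^*\in\mathcal L(E)$ is uniformly $\frac12$-H\"older, by
Lemma~\ref{lem:norms}(i)--(iii). So Theorem~\ref{thm:ST}(a) applies after reversing time. By uniqueness, the
families on these spaces agree, and we denote them by $S_\eta^*$. At the fixed scale we obtain (i). At the scale
$\eta$ we obtain
\[
 \|\Phi(s)\|_{k,p}+(t-s)\|\Delta\Phi(s)\|_{k,p}\le C\|\phi\|_{k,p},\qquad p=1,2 .
\]
The kernel of $\na(\lambda^2-\Delta)^{-1}$ has mass $C/\lambda$. Hence
\begin{equation}\label{eq:interp}
 \|\na\phi\|_E\le C\big(\lambda\|\phi\|_E+\lambda^{-1}\|\Delta\phi\|_E\big)\qquad(\lambda>0).
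\end{equation}
We take $\lambda=(t-s)^{-1/2}$, and (ii) follows by duality.

\emph{(iii).} Let $\|\phi\|_{k,2}\le1$ and $\Psi:=\eta^{d/2}\Phi(s,\eta\,\cdot)$. Then
$\|\Psi\|_{H^k}+r\|\Delta\Psi\|_{H^k}\le C$. By Cauchy--Schwarz and polar coordinates,
\[
 \|\na^j\Psi\|^2_{L^\infty}\le C\int_{\R^d}\frac{|\xi|^{2j}\dd\xi}{(1+r|\xi|^2)^2\br\xi^{2k}}\le C(1+r)^{-j-1/2}.
\]
Now undo the scaling and take the supremum over $\phi$.

\emph{(iv).} The coefficients converge in $H^k$, and $K^\eta_{ij}*{}-\int K_{ij}$ has norm $O(\eta)$ from $H^k$ to
$H^{k-1}$. So $\cA_\eta\to\cA_0$ and $\cA^*_\eta\to\cA^*_0$ in $\mathcal L(H^k,H^{k-1})$, uniformly in time. The
first claim follows from
\[
 \big(S_\eta(t,s)^*-S_0(t,s)^*\big)\phi=\int_s^tS_\eta(r,s)^*(\cA^*_\eta-\cA^*_0)(r)\,\Delta S_0(t,r)^*\phi\dd r .
\]
By (i), $S_\eta^*$ is Lipschitz in $(t,s)$ with values in $\mathcal L(H^{k+2},H^k)$. The claims on $H^{-k-2}$ follow
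by duality, density and the uniform bound.
\end{proof}

For $v\in H^{-k}$ and $G\in C([0,T];H^{-k})$, we define an element of $C([0,T];H^{-k-2})$ by
\begin{equation}\label{eq:Tmap}
 \mathcal T_\eta(v,G)(t):=S_\eta(t,0)v+G(t)+\int_0^tS_\eta(t,s)\Delta\cA_\eta(s)G(s)\dd s .
\end{equation}
If $G$ is a martingale with $G(0)=0$, integration by parts shows that this equals
$S_\eta(t,0)v+\int_0^tS_\eta(t,s)\dd G(s)$. In the present variables, the mild solutions of the introduction are
\[
 V=\mathcal T_0(V^0,M),\qquad \mathsf v(t)=\int_0^tS_0(t,s)\Delta b(s)\dd s,
\]
where $M$ has brackets $\delta_{ij}\int_0^t\br{u_i,2\Theta^0_i\na\varphi\cdot\na\psi}\dd s$, and $b$ stands for
$e^{(d-2)t}b(t,e^tx)$. Our backward equation is that of \cite{Hub26} after the dilation, so $V$ is the limit found
there. From now on $S:=S_\eta$.

\section{The exact identity and the uniform estimates}\label{sec:LLN}

We write the equation for $h:=\mu^N-u_\eta$ in mild form, and show that $h$ stays small on every cell. Put
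$\bar w_{ij}:=w_{ij}-\eps\delta_{ij}B_{ii}(0)$. This shift accounts for the omitted self-interaction. For small
$\tn v$, define
\[
 P(v)_i:=e^{-2t}\Big(\sigma_i+\sum_jf\big(\bar w_{ij}+K^\eta_{ij}*v_j\big)\Big)(u_{\eta,i}+v_i),\qquad
 Q(v):=P(v)-(\Theta^\eta_iu_{\eta,i})_i-\cA_\eta v .
\]
By Lemma~\ref{lem:norms}(iv), the arguments of $f$ stay in a fixed compact interval $I'\subset I$. For an
$r$-linear map $F$, let $\|F\|$ be the least constant such that
\[
 \|F(v_1,\dots,v_r)\|_{-k,p}\le\|F\|\,\|v_a\|_{-k,p}\prod_{a'\ne a}\|v_{a'}\|_{-k,\infty}
 \qquad\text{for all }a\le r,\ p\in\{2,\infty\}.
\]
For $r=0$ put $\|F\|:=\tn F$. We write $F(v^r)$ for $F(v,\dots,v)$.

\begin{lemma}[Expansion of the nonlinearity]\label{lem:taylor}
Let $J=1$, or let the data be smooth and $J\ge1$. There are deterministic $r$-linear maps $Q_r$ such that
$Q(v)=\sum_{r=0}^JQ_r(v^r)+\cR_J(v)$, with $\|Q_0\|+\|Q_1\|\le C\eps$, with $\|Q_r\|\le C^r$ for $r\ge2$, and
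\[
 \|\cR_J(v)\|_{-k,p}\le C^{J+1}\|v\|^J_{-k,\infty}\|v\|_{-k,p}\quad(p=2,\infty),\qquad
 \|\cR_J(v)\|_{-k,1}\le C^{J+1}\|v\|^{J-1}_{-k,\infty}\|v\|^2_{-k,2}.
\]
Likewise $P(v)=\sum_{r=0}^JP_r(v^r)+\cR_J(v)$ with $\|P_r\|\le C^{r+1}$. If $f$ is analytic on $I$, then $C$ does not
depend on $J$. In particular, for $p\in\{2,\infty\}$,
\begin{equation}\label{eq:Qbound}
 \|Q(v)\|_{-k,p}\le C\big(\eps+\|v\|_{-k,\infty}\|v\|_{-k,p}\big),\qquad
 \|Q(v)\|_{H^{-k}}\le C\big(\eps+\|v\|^2_{-k,2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Expand $f$ at $\bar w_{ij}$, with the remainder in integral form. For $r\ge2$,
\begin{equation}\label{eq:Qr}
 P_r(v^r)_i=Q_r(v^r)_i=e^{-2t}\sum_j\Big[\frac{f^{(r)}(\bar w_{ij})}{r!}(K^\eta_{ij}*v_j)^r\,u_{\eta,i}
 +\frac{f^{(r-1)}(\bar w_{ij})}{(r-1)!}(K^\eta_{ij}*v_j)^{r-1}\,v_i\Big].
\end{equation}
Next, $(Q_0)_i=e^{-2t}(f(\bar w_{ii})-f(w_{ii}))u_{\eta,i}$. Each term of $Q_1$ contains $f(\bar w_{ii})-f(w_{ii})$
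or $f'(\bar w_{ii})-f'(w_{ii})$, and these are $O(\eps)$ in $\cE^k_\infty$. In every product, all factors except at
most one belong to spaces $\cE^k_p$. So the bounds follow from Lemma~\ref{lem:norms}(ii)--(iv). For analytic $f$ we
use $\|f^{(r)}\|_{C^k(I')}\le C^{r+1}r!$.
\end{proof}

The process $h$ is continuous in $H^{-k}$. Let
\[
 \tau:=\inf\{t\le T:\tn{h_t}\ge\rho\}\quad(\inf\emptyset:=\infty),\qquad \cG:=\{\tau=\infty\}.
\]
For $s<\tau$ the cut-off $f_\eta$ is inactive, and $P(h_s)_i=\frac1N\sum_le^{-2s}\Theta^N_{l,i}\delta_{X_{l,i}}$. We
denote this measure by $P^i_s$, and put $Q^N_s:=Q(h_s)$. Testing $\mu^N_i=u_{\eta,i}+h_i$ against a bump function of
width $\eta$ gives
\begin{equation}\label{eq:cell}
 0\le P^i_s\le C\mu^N_i(s),\qquad P^i_s(\text{any cell})\le C\eta^d\qquad(s<\tau).
\end{equation}
The distribution $Q^N_s$ is the sum of a measure of bounded total variation and a function bounded in $L^2$. Since
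$k-2>\frac d2$,
\begin{equation}\label{eq:crude}
 \|\Delta Q^N_s\|_{H^{-k}}\le C\qquad(s<\tau).
\end{equation}
Let $\mart$ be the stopped $H^{-k}$-valued martingale given by
\[
 \br{\mart_i(t),\varphi}:=\frac1N\sum_l\int_0^{t\wedge\tau}(2e^{-2s}\Theta^N_{l,i})^{1/2}\na\varphi(X_{l,i})\cdot\dd W_{l,i}.
\]
For a bounded bilinear form $\form$ on $H^{-k}$, its quadratic variation is
\begin{equation}\label{eq:qv}
 \form(\mathrm d\mart_s,\mathrm d\mart_s)=\frac2N\sum_{i,\alpha}\int\form(\pa_\alpha\delta^i_y,\pa_\alpha\delta^i_y)\,P^i_s(\mathrm dy)\,\one_{s<\tau}\dd s .
\end{equation}
We apply It\^o's formula to $\Phi_i(s,X_{l,i}(s))$, with $\Phi$ as in Proposition~\ref{prop:evol}(i). This is allowed
because $H^k\subset C^2_b$. Subtracting the equation for $u_\eta$, we obtain
\begin{equation}\label{eq:mild}
 h_t=z_t+\int_0^tS(t,s)\Delta Q^N_s\dd s\quad\text{on }\{t\le\tau\},\qquad
 z_t:=S(t,0)h_0+\int_0^tS(t,s)\dd\mart_s .
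\end{equation}

We use two moment inequalities in Hilbert spaces, with an absolute constant $C$ and $p\ge2$. A continuous
martingale that starts at $0$ and has quadratic variation $\gamma$ satisfies
$\E\|\cdot\|^p\le(Cp)^{p/2}\E\gamma^{p/2}$ \cite{Sei10}. Independent centred vectors satisfy
\cite[Thm.~4.1]{Pin94}
\begin{equation}\label{eq:rosenthal}
 \E\Big\|\sum_l\xi_l\Big\|^p\le\Big(Cp\sum_l\E\|\xi_l\|^2\Big)^{p/2}+(Cp)^p\,\E\max_l\|\xi_l\|^p .
\end{equation}

\begin{lemma}[The linear part]\label{lem:z}
With $p:=L^2$, and for every $t\le T$,
\[
 \big(\E\tn{h_0}^p\big)^{1/p}\le C\sqrt\eps\,L,\qquad
 \big(\E\tn{z_t}^p\big)^{1/p}\le C\sqrt\eps\,L^{3/2},\qquad
 \E\|z_t\|^2_{-k,2}\le C\eps .
\]
\end{lemma}

\begin{proof}
We bound the supremum over the cells by the sum of the $p$-th powers. This costs a factor $N^{1/p}\le e$. On
$\cE^{-k}_2$ we use the Hilbert structure.

\emph{Step 1: the initial datum.} The field $h_0$ is a sum of $nN$ independent centred vectors $\xi_l$, and
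$\|\xi_l\|_{-k,2}\le C(\eps/N)^{1/2}$. With \eqref{eq:rosenthal}, this gives the bounds on $\|h_0\|_{-k,2}$. Let
$\pi_q$ be the mass of $\eta(q+(-1,1)^d)$ under $\sum_iu_{0,i}$. Then $\pi_q\le C\eta^d$, $\sum_q\pi_q\le C$, and
$\sum_l\E\|T_q\xi_l\|^r_{H^{-k}}\le N(C\eps)^r\pi_q$ for $r\ge2$. By \eqref{eq:rosenthal},
\[
 \sum_q\E\|T_qh_0\|^p_{H^{-k}}\le N(Cp\eps)^{p/2}+N(Cp\eps)^p .
\]
Since $p\eps\le1$, the first claim follows. Proposition~\ref{prop:evol}(ii) transfers these bounds to $S(t,0)h_0$.

\emph{Step 2: the stochastic integral.} Let $\gamma_q$ be the quadratic variation, at $t'=t$, of the martingale
$t'\mapsto\int_0^{t'}T_qS(t,s)\dd\mart_s$. By \eqref{eq:qv} and Proposition~\ref{prop:evol}(iii),
\[
 \eta^d\sum_q\gamma_q\le\frac CN\int_0^t\eta^{-d-2}\Big(1+\frac{t-s}{\eta^2}\Big)^{-3/2}\dd s\le C\eps .
\]
This gives the bounds in $\cE^{-k}_2$. To bound a single $\gamma_q$, fix $s<t\wedge\tau$, $i$ and $\alpha$. In each
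cell $c$ that contains particles of species $i$, choose the position $y_c$ of one that maximises
$\|T_qS(t,s)\pa_\alpha\delta^i_y\|_{H^{-k}}$. Let $\omega_c$ be independent random signs. By \eqref{eq:cell},
Proposition~\ref{prop:evol}(ii) with the exponent $\infty$, and Lemma~\ref{lem:norms}(v),
\begin{align*}
 \int\|T_qS(t,s)\pa_\alpha\delta^i_y\|^2_{H^{-k}}P^i_s(\mathrm dy)
 &\le C\eta^d\,\E_\omega\Big\|T_qS(t,s)\pa_\alpha\sum_c\omega_c\delta^i_{y_c}\Big\|^2_{H^{-k}}\\
 &\le C\eta^{-d}\min\{\eta^{-2},(t-s)^{-1}\}.
\end{align*}
Hence $\gamma_q\le C\eps L$. Together with $\sum_q\gamma_q\le CN\eps$, this gives
$\sum_q(Cp)^{p/2}\E\gamma_q^{p/2}\le N(Cp\eps L)^{p/2}$, which is the remaining bound.
\end{proof}

\begin{proposition}[Uniform law of large numbers]\label{prop:LLN}
$\Prob(\cG^c)\le e^{-L^2}$. For every $t\le T$,
\begin{equation}\label{eq:second}
 \E\big[\one_\cG\|h_t\|^2_{-k,2}\big]\le C\eps,\qquad
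 \E\big[\one_\cG\|h_t-z_t\|^2_{-k,2}\big]\le C(L\rho)^2\eps .
\end{equation}
\end{proposition}

\begin{proof}
We split the integral in \eqref{eq:mild} at $(t-\theta)_+$. On the first part we use
Proposition~\ref{prop:evol}(ii) and \eqref{eq:Qbound}. On the second we use \eqref{eq:crude} and
Lemma~\ref{lem:norms}(iv). For $t\le\tau$ and $p\in\{2,\infty\}$, this gives
\begin{equation}\label{eq:duh}
 \|h_t-z_t\|_{-k,p}\le C\int_0^{(t-\theta)_+}\frac{\eps+\rho\|h_s\|_{-k,p}}{t-s}\dd s+CN^{-2}.
\end{equation}
The integral of $(t-s)^{-1}$ over this range is at most $CL$. So $\tn{h_t-z_t}\le CL\rho^2=o(\rho)$.

Consider the grid $\theta\Z\cap[0,T]$. By Lemma~\ref{lem:z} and Markov's inequality, $\tn{z_t}\le\rho/2$ at all grid
points, outside an event of probability $C\theta^{-1}(CL^{-1/2})^{L^2}$. The particles stopped at $\tau$ are
martingales with bounded diffusion coefficients. So none of them moves by more than $\theta^{1/3}$ within a grid
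interval, outside an event of probability $CN\theta^{-1}\exp(-c\theta^{-1/3})$. The two probabilities sum to at
most $e^{-L^2}$.

Suppose that neither event occurs and that $\tau\le T$. Let $t$ be the last grid point with $t\le\tau$. The map
$y\mapsto\delta_y$ and the path $u_\eta$ are Lipschitz with values in $H^{-k}$, so
$\tn{h_\tau-h_t}\le CN^{2k}\theta^{1/3}=o(\rho)$. Then $\rho\le\tn{h_\tau}\le\rho/2+o(\rho)$, a contradiction.

For \eqref{eq:second}, let $a^2:=\sup_t\E[\one_\cG\|h_t\|^2_{-k,2}]\le\rho^2$. Lemma~\ref{lem:z}, \eqref{eq:duh} and
Minkowski's inequality give $a\le C\sqrt\eps+CL(\eps+\rho a)$. Since $L\rho\to0$, we get $a\le C\sqrt\eps$.
Inserting this into \eqref{eq:duh} gives the second bound.
\end{proof}

On $\cG$, $\|h_s\|_{H^{-k}}\le C\rho$. So, if $s_N\to s$, then $\mu^N_i(s_N)\to u_i(s)$ in distributions. The
convergence is narrow, because these are probability measures. The density of $P^i_{s_N}$ with respect to
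$\mu^N_i(s_N)$ tends uniformly to $\Theta^0_i(s)$. Hence, uniformly on $\cG$,
\begin{equation}\label{eq:narrow}
 \br{P^i_{s_N},\psi}\to\br{u_i(s)\Theta^0_i(s),\psi}\qquad\text{for every }\psi\in C_b(\R^d).
\end{equation}

\section{The variance of the remainder}\label{sec:var}

In this section the hypotheses of Theorem~\ref{thm:main}(ii) hold, and $k=d+3$. For a real random variable $F$ we
put
\[
 \sd(F):=\inf_{c\in\R}\|\one_\cG(F-c)\|_{L^2(\Omega)}.
\]
This is a seminorm, and the infimum is attained at $c=\E[F\,|\,\cG]$. We show that $Q^N_t$, which has size $\eps$,
fluctuates by only $o(N^{-1/2})$. Both the noise and the initial data lead to multilinear forms evaluated on the
diagonal, so we bound these first.

\begin{lemma}[Diagonals of multilinear forms]\label{lem:diag}
Let $\form$ be a multilinear form on scalar distributions in $H^{-k}$.
\begin{enumerate}[label=\normalfont(\roman*)]
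\item If $|\form(v_1,\dots,v_r)|\le\|v_1\|_{-k,2}\prod_{a\ge2}\|v_a\|_{-k,\infty}$, then
$y\mapsto\form(\delta_y,\dots,\delta_y)$ has $L^2$ norm at most $C^r\eta^{-d(r-1)}$.
\item Let $p\in\{2,\infty\}$, and suppose that
$|\form(v,v')|\le\min\{\|v\|_{-k,p}\|v'\|_{-k,\infty},\|v\|_{-k,\infty}\|v'\|_{-k,p}\}$. Then
$F(y):=\form(\delta_y,\delta_y)$ satisfies $\|F\|_{k,p'}\le C\eta^{-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, random signs turn a sum over cells into a single evaluation of $\form$.

\emph{(i).} Fix $y\in[0,\eta)^d$, put $y_q:=y+\eta q$, and let $(c_q)$ be finitely supported. Let $\omega^a_q$,
$2\le a\le r$, be independent signs. Then
\[
 \sum_qc_q\form(\delta_{y_q},\dots,\delta_{y_q})
 =\E_\omega\,\form\Big(\sum_qc_q\omega^2_q\cdots\omega^r_q\delta_{y_q},\ \sum_q\omega^2_q\delta_{y_q},\ \dots,\ \sum_q\omega^r_q\delta_{y_q}\Big),
\]
where all sums run over the support of $c$. By Lemma~\ref{lem:norms}(v), this is at most
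$C^r\eta^{-d/2-d(r-1)}\|c\|_{\ell^2}$ in absolute value. So
$\sum_q|\form(\delta_{y_q},\dots,\delta_{y_q})|^2\le C^{2r}\eta^{-d-2d(r-1)}$. Now integrate in $y$.

\emph{(ii).} By scaling we may take $\eta=1$. By duality it suffices to show that $|\br{g,F}|\le C\|g\|_{-k,p}$ for
$g\in C^\infty_c$. Put $g_q:=\chi(\cdot-q)g$. Choose $\widetilde\chi\in C^\infty_c((-\pi,\pi)^d)$ equal to $1$ on
$[-1,1]^d$, and let $e_{q,\nu}(x):=\widetilde\chi(x-q)e^{\mathrm i\nu\cdot x}$ for $\nu\in\Z^d$. Then
$\|e_{q,\nu}\|_{H^{-k}}\le C\br\nu^{-k}$, which is summable because $k>d$. For $y$ in the support of $g_q$ we have
$\delta_y=(2\pi)^{-d}\sum_\nu e^{-\mathrm i\nu\cdot y}e_{q,\nu}$. Hence, with $\form$ extended complex bilinearly,
\[
 \br{g,F}=(2\pi)^{-2d}\sum_q\sum_{\nu,\nu'}\widehat g_q(\nu+\nu')\,\form(e_{q,\nu},e_{q,\nu'}).
\]
The terms with $|\nu'|\ge|\nu|$ sum to $\sum_\nu\sum_q\form(e_{q,\nu},G_{q,\nu})$, where
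$G_{q,\nu}:=\sum_{|\nu'|\ge|\nu|}\widehat g_q(\nu+\nu')e_{q,\nu'}$. In this range $\br{\nu+\nu'}\le2\br{\nu'}$, so
\[
 \|G_{q,\nu}\|^2_{H^{-k}}\le C\sum_{|\nu'|\ge|\nu|}\br{\nu'}^{-2k}|\widehat g_q(\nu+\nu')|^2\le C\|g_q\|^2_{H^{-k}}.
\]
Both $e_{q,\nu}$ and $G_{q,\nu}$ are supported in $q+(-\pi,\pi)^d$. With sums over the finitely many $q$ for which
$g_q\ne0$,
\[
 \Big|\sum_q\form(e_{q,\nu},G_{q,\nu})\Big|
 =\Big|\E_\omega\,\form\Big(\sum_q\omega_qe_{q,\nu},\sum_q\omega_qG_{q,\nu}\Big)\Big|\le C\br\nu^{-k}\|g\|_{-k,p}.
\]
We sum over $\nu$. The terms with $|\nu'|<|\nu|$ are treated in the same way, with the two arguments exchanged.
\end{proof}

The degrees of our polynomials may grow with $N$, so we cannot afford a factor $C_0$ for each argument. We
therefore use norms in which $S$ is a contraction,
\[
 |v|_{p,t}:=\sup_{t\le t'\le T}\|S(t',t)v\|_{-k,p},\qquad p\in\{2,\infty\}.
\]
By Proposition~\ref{prop:evol}(ii) and the evolution law, $\|v\|_{-k,p}\le|v|_{p,t}\le C_0\|v\|_{-k,p}$ and, for
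$s<t$,
\begin{equation}\label{eq:adapted}
 |S(t,s)v|_{p,t}\le|v|_{p,s},\qquad
 (t-s)^{1/2}|S(t,s)\pa_\alpha v|_{p,t}+(t-s)|S(t,s)\Delta v|_{p,t}\le2C_0\|v\|_{-k,p}.
\end{equation}
For a deterministic $m$-linear form $\Lambda$ on $H^{-k}$, let $[\Lambda]_t$ be the least constant with
\[
 |\Lambda(v_1,\dots,v_m)|\le[\Lambda]_t\,|v_a|_{2,t}\prod_{a'\ne a}|v_{a'}|_{\infty,t}\qquad\text{for every }a\le m .
\]
Define
\[
 \mathsf s_m:=\sup\big\{\sd\big(\Lambda(h_t^m)\big):\ t\le T,\ [\Lambda]_t\le1\big\}\quad(m\ge1),\qquad\mathsf s_0:=0 .
\]
With $\varrho:=C_0\rho$, we have $|h_s|_{p,s}\le\varrho$ for $s<\tau$. In particular $\mathsf s_m\le\varrho^m$. We fix
\[
 (\lambda,J):=\big(N^{\delta/4},\lceil4/\delta\rceil\big)\ \text{ in case (a)},\qquad
 (\lambda,J):=\big(e,\lceil L\rceil\big)\ \text{ in case (b)},\qquad R:=\lambda\varrho .
\]
In both cases, for large $N$,
\begin{equation}\label{eq:choice}
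 \lambda\ge e,\qquad\lambda^{-J}\le N^{-1},\qquad J\le2L,\qquad R\le CL^{-5/2},\qquad\eps\le L^{-4}R^2 .
\end{equation}
By Lemma~\ref{lem:taylor}, $\tn{\cR_J(h_s)}\le2(C\rho)^{J+1}\le\lambda^{-J}\le N^{-1}$ on $\cG$.

\begin{theorem}[Variance of polynomials]\label{thm:var}
For every $m\ge1$, $\mathsf s_m\le C(L/N)^{1/2}R^{m-1}$.
\end{theorem}

\begin{proof}
Let $\Gamma:=\sup_{m\ge1}\mathsf s_m/R^{m-1}$. This is finite, since $\mathsf s_m\le\varrho^m$. For $m>J$ the same bound
gives $\mathsf s_m/R^{m-1}\le\lambda^{-J}\le N^{-1}$. Now let $m\le J$. Fix $t$ and $\Lambda$ with $[\Lambda]_t\le1$; we
may assume that $\Lambda$ is symmetric. Step~1 decomposes $\Lambda(h^m_t)$ by It\^o's formula. Steps~2 and~3 bound
the two sources of randomness. Steps~4 and~5 express the other terms through the $\mathsf s_{m'}$, and Step~6
absorbs them.

\emph{Step 1: It\^o's formula.} Write $S_s:=S(t,s)$ and $t':=(t-\theta)_+$. For $s\le t\wedge\tau$, the process
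$Y_s:=S_sh_s$ is a continuous $H^{-k}$-valued semimartingale with $\dd Y_s=S_s\dd\mart_s+S_s\Delta Q^N_s\dd s$, by
\eqref{eq:mild}. For $s<\tau$ it satisfies $|Y_s|_{p,t}\le\varrho$. By \eqref{eq:qv}, \eqref{eq:crude} and
Lemma~\ref{lem:norms}(iv), $\one_\cG|h_t-Y_{t'}|_{2,t}$ has norm at most $CN^{2k}\theta^{1/2}\le N^{-1}$ in
$L^2(\Omega)$. Hence
\[
 \sd\big(\Lambda(h^m_t)-\Lambda(Y^m_{t'})\big)\le m\varrho^{m-1}N^{-1}.
\]
On $\cG$, It\^o's formula gives $\Lambda(Y^m_{t'})=\Lambda(Y^m_0)+\mathrm I+\mathrm{II}+\mathrm{III}$, where
\begin{align*}
 \mathrm I&:=m\int_0^{t'\wedge\tau}\Lambda(S_s\dd\mart_s,Y_s^{m-1}),\qquad
 \mathrm{II}:=m\int_0^{t'}\Lambda(S_s\Delta Q^N_s,Y_s^{m-1})\dd s,\\
 \mathrm{III}&:=\frac{m(m-1)}N\sum_{i,\alpha}\int_0^{t'}\!\!\int\Lambda\big(S_s\pa_\alpha\delta^i_y,S_s\pa_\alpha\delta^i_y,Y_s^{m-2}\big)P^i_s(\mathrm dy)\dd s .
\end{align*}
We shall use that $\int_0^{t'}(t-s)^{-1}\dd s\le CL$.

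\emph{Step 2: the initial term.} Single out one particle, of species $i$ and with initial position $\xi$. Write
$h_0=h'+N^{-1}\delta^i_\xi$. Then $h'$ is independent of $\xi$, and $|h'|_{\infty,0}\le|h_0|_{\infty,0}+C\eps$. We
have
\[
 \Lambda(Y^m_0)-\Lambda\big((S_0h')^m\big)=\sum_{r=1}^m\binom mrN^{-r}\Lambda\big((S_0\delta^i_\xi)^r,(S_0h')^{m-r}\big),
\]
where $S_0=S(t,0)$ in this step. The density of $\xi$ is bounded. By Lemma~\ref{lem:diag}(i), the $L^2$ norm of this
difference, conditionally on $h'$, is at most
\[
 \frac CN\sum_{r=1}^m\binom mr(C\eps)^{r-1}|h'|^{m-r}_{\infty,0}\le\frac{Cm}N\big(|h_0|_{\infty,0}+C\eps\big)^{m-1},
\]
where the last expression may be evaluated at any value of $\xi$. Since $2m\le L^2$, Lemma~\ref{lem:z} bounds its
norm in $L^2(\Omega)$ by $CmN^{-1}\varrho^{m-1}$. The Efron--Stein inequality \cite{Ste86} states that
$\operatorname{Var}F\le\sum_a\E(F-F_a)^2$ if $F$ is a function of independent variables and $F_a$ does not depend on
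the $a$-th one. There are $nN$ particles, so
\[
 \sd\big(\Lambda(Y^m_0)\big)\le Cm\varrho^{m-1}N^{-1/2}.
\]

\emph{Step 3: the martingale.} Let $s<t'\wedge\tau$ and $\psi(y):=\Lambda(S_s\pa_\alpha\delta^i_y,Y^{m-1}_s)$. By
\eqref{eq:adapted} and duality, $\|\psi\|_{k,2}\le C(t-s)^{-1/2}\varrho^{m-1}$. By \eqref{eq:cell} and the Sobolev
embedding on each cell, $\int\psi^2\dd P^i_s\le C\|\psi\|^2_{k,2}$. So \eqref{eq:qv} gives
\[
 \sd(\mathrm I)\le Cm\varrho^{m-1}(L/N)^{1/2}.
\]

\emph{Step 4: the drift.} We insert the expansion of Lemma~\ref{lem:taylor}. The term of order $r$ is the value on
$h_s$ of the deterministic form
\[
 (v_1,\dots,v_{m-1+r})\mapsto\Lambda\big(S_s\Delta Q_r(v_1,\dots,v_r),S_sv_{r+1},\dots,S_sv_{m-1+r}\big).
\]
Its norm $[\,\cdot\,]_s$ is at most $C\|Q_r\|(t-s)^{-1}$, by \eqref{eq:adapted}. Indeed, if the argument measured in
$\ell^2$ is among $v_1,\dots,v_r$, we measure the first argument of $\Lambda$ with $p=2$. Otherwise we measure it with
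$p=\infty$. A form of degree $0$ is a constant and does not contribute to $\sd$. By Minkowski's inequality,
\[
 \sd(\mathrm{II})\le CmL\Big(\eps\,\mathsf s_{m-1}+\eps\,\mathsf s_m+\sum_{r=2}^JC^r\mathsf s_{m-1+r}+\varrho^{m-1}N^{-1}\Big).
\]

\emph{Step 5: the It\^o correction.} We expand $P^i_s=P(h_s)_i$. The term of order $r$ comes from the form
\[
 (v_1,\dots,v_{m-2+r})\mapsto\frac1N\Big\langle P_r(v_1,\dots,v_r)_i,\
 y\mapsto\Lambda\big(S_s\pa_\alpha\delta^i_y,S_s\pa_\alpha\delta^i_y,S_sv_{r+1},\dots,S_sv_{m-2+r}\big)\Big\rangle .
\]
We apply Lemma~\ref{lem:diag}(ii) to the first two arguments of $\Lambda$. We take $p=2$ if the argument measured in
$\ell^2$ is among $v_1,\dots,v_r$, and $p=\infty$ otherwise. By \eqref{eq:adapted} and $N^{-1}\eta^{-d}=\eps$, the form
has norm $[\,\cdot\,]_s$ at most $C\|P_r\|\,\eps\,(t-s)^{-1}$. The same lemma bounds the term with $\cR_J$. So, for
$m\ge2$,
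\[
 \sd(\mathrm{III})\le Cm^2L\,\eps\Big(\sum_{r=0}^JC^r\mathsf s_{m-2+r}+\varrho^{m-2}N^{-1}\Big).
\]

\emph{Step 6: absorption.} We add these bounds, insert $\mathsf s_{m'}\le\Gamma R^{m'-1}$, and divide by $R^{m-1}$. The
sums over $r$ are geometric, because $R\to0$. Also $\eps\le R^2$, $\eps\le\varrho$ and
$m^2\varrho^{m-1}\le CR^{m-1}$. With \eqref{eq:choice}, we obtain
\[
 \frac{\mathsf s_m}{R^{m-1}}\le C\Big(\frac LN\Big)^{1/2}+C\Big(JLR+\frac{J^2L\eps}{R^2}\Big)\Gamma
 \le C\Big(\frac LN\Big)^{1/2}+CL^{-1/2}\,\Gamma .
\]
The constants do not depend on $m$, and the bound also holds for $m>J$. Taking the supremum over $m$ gives
$\Gamma\le C(L/N)^{1/2}$ for large $N$.
\end{proof}

\begin{corollary}[The remainder is deterministic to leading order]\label{cor:BG}
For $t\le T$ and $\psi\in H^k$,
\[
 \sd\br{Q^N_t,\psi}\le CL^{-2}N^{-1/2}\|\psi\|_{H^k}.
\]
\end{corollary}

\begin{proof}
The form $\br{Q_r(\cdot),\psi}$ has norm $[\,\cdot\,]_t$ at most $C\|Q_r\|\,\|\psi\|_{k,2}$, and $Q_0$ is deterministic.
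So the left side is at most $C\|\psi\|_{H^k}\big(\eps\,\mathsf s_1+\sum_{r=2}^JC^r\mathsf s_r+N^{-1}\big)$. By
Theorem~\ref{thm:var}, the bracket is at most $CR(L/N)^{1/2}+N^{-1}$, and $R\le CL^{-5/2}$.
\end{proof}

\section{The mean of the remainder}\label{sec:mean}

In this section the data are smooth and $k=d+3$. Put $\bar Q_t:=\E[Q^N_t\,|\,\cG]$. By \eqref{eq:Qbound} and
\eqref{eq:second}, $\|\bar Q_t\|_{H^{-k}}\le C\eps$. We identify the limit of $\eps^{-1}\bar Q_t$.

Let $\Sigma_0(t,x,\zeta)$ solve $A_0\Sigma_0+\Sigma_0A_0^{\!\top}=2\diag(u_i\Theta^0_i)$. Then
$\Sigma_0=e^{dt}\Sigma(t,e^tx,e^{-t}\zeta)$ and $\widehat K_{ij}(t,\zeta)=e^{-dt}\widehat B_{ij}(e^{-t}\zeta)$. So, in the
present variables, \eqref{eq:b} reads
\begin{equation}\label{eq:bdil}
 b_i=\sum_j\int\Big[f'_{ij}\widehat K_{ij}\big((\Sigma_0)_{ij}-\delta_{ij}u_i\big)
 +\tfrac12u_if''_{ij}\widehat K^{\,2}_{ij}(\Sigma_0)_{jj}\Big]\frac{\dd\zeta}{(2\pi)^d},
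\end{equation}
where $f'_{ij}$ and $f''_{ij}$ are the values of $e^{-2t}f'$ and $e^{-2t}f''$ at $u_j\int K_{ij}$. By \ref{H3},
$|\Sigma_0|\le C|u|$. Hence $b\in L^\infty(0,T;L^2)$.

\begin{proposition}[The bias]\label{prop:bias}
For every $t\in(0,T]$, $\eps^{-1}\bar Q_t\rightharpoonup b(t)$ weakly in $H^{-k}$.
\end{proposition}

\begin{proof}
Step~1 reduces the claim to the covariance of $z_t$. Step~2 finds the limit of the propagator at scale $\eta$, and
Step~3 computes the covariance. Fix $i$ and a scalar $\psi\in C^\infty_c$, and put
$\form(v,v'):=\br{Q_2(v,v')_i,\psi}$. By \eqref{eq:Qr} and Lemma~\ref{lem:norms},
$|\form(v,v')|\le C\|v\|_{-k,2}\|v'\|_{-k,2}$.

\emph{Step 1: reduction.} We use Lemma~\ref{lem:taylor} with $J=2$. By \eqref{eq:second}, the terms $Q_1(h_t)$ and
$\cR_2(h_t)$ contribute $O(\rho\eps)$, and replacing $\form(h_t,h_t)$ by $\form(z_t,z_t)$ costs $O(L\rho\eps)$. The
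event $\cG^c$ is negligible, by Lemma~\ref{lem:z} and Proposition~\ref{prop:LLN}. So
\[
 \br{(\bar Q_t)_i,\psi}=\br{(Q_0)_i,\psi}+\E\,\form(z_t,z_t)+o(\eps).
\]
Here $\eps^{-1}(Q_0)_i\to-f'_{ii}u_iK_{ii}(t,0)$ in $L^2$, which is the term with $\delta_{ij}$ in \eqref{eq:bdil}. The two
parts of $z_t$ are uncorrelated. By Proposition~\ref{prop:evol}(iii),
$\E\|S(t,0)h_0\|^2_{-k,2}\le C\eps(1+t/\eta^2)^{-1/2}=o(\eps)$. We use \eqref{eq:qv} and substitute $s=t-\eta^2r$:
\begin{equation}\label{eq:cov}
 \eps^{-1}\E\,\form(z_t,z_t)=2\sum_{j,\alpha}\int_0^{t/\eta^2}\E\Big[\one_{s<\tau}\int F^\eta_{j\alpha}(r,y)\,P^j_s(\mathrm dy)\Big]\dd r+o(1),
\end{equation}
where $F^\eta_{j\alpha}(r,y):=\eta^{d+2}\form(S(t,s)\pa_\alpha\delta^j_y,S(t,s)\pa_\alpha\delta^j_y)$. By
Proposition~\ref{prop:evol}(iii), $|F^\eta_{j\alpha}|\le C(1+r)^{-3/2}$.

\emph{Step 2: the local limit.} Fix $r$. Let
$Z^\eta(r,y):=\eta^{d+1}\big(S(t,t-\eta^2r)\pa_\alpha\delta^j_y\big)(y+\eta\,\cdot)$, and define $Z(r,y)$ by
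\[
 \widehat Z(r,y)(\zeta):=\mathrm i\zeta_\alpha\exp\big(-r|\zeta|^2A_0(t,y,\zeta)\big)\mathbf e_j,
\]
with $\mathbf e_j$ the $j$-th unit vector of $\R^n$. We claim that $Z^\eta(r,y)\to Z(r,y)$ in $H^{-k}$, uniformly in $y$.

In the rescaled variables the propagator is uniformly bounded on $H^{-k}$, by Proposition~\ref{prop:evol}(ii). Duhamel's
formula therefore gives
\[
 \|Z^\eta(r,y)-Z(r,y)\|_{H^{-k}}\le C\int_0^r\big\|\big(\cA^{y}_\eta(r')-A_0(t,y,-\mathrm i\na)\big)Z(r',y)\big\|_{H^{-k+2}}\dd r'.
\]
Here $\cA^y_\eta(r')$ is the operator \eqref{eq:Aop} at time $s':=t-\eta^2(r-r')$, with the kernels $K_{ij}(s',\cdot)$ and
with the coefficients evaluated at $y+\eta\,\cdot$. These coefficients are uniformly bounded in $C^k_b$. Their differences
from the frozen values tend to $0$ locally in $C^k$, uniformly in $y$ and $r'$. So the difference of the two operators
tends to $0$ strongly on $H^{-k+2}$, uniformly in $y$ and $r'$. The $Z(r',y)$ lie in a compact subset of $H^{-k+2}$, because
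$k-2>\frac d2+1$ and the frozen coefficients range in a compact set on which \ref{H3} holds. This proves the claim.

The same argument applies to the coefficients of $\form$, including $\psi$. By \eqref{eq:Qr} and Plancherel's theorem,
$F^\eta_{j\alpha}(r,y)$ converges, uniformly in $y$, to the bounded continuous function
\[
 \psi(y)\sum_{j'}\int\Big[f'_{ij'}\widehat K_{ij'}\widehat Z_i\overline{\widehat Z_{j'}}
 +\tfrac12u_if''_{ij'}\widehat K^{\,2}_{ij'}|\widehat Z_{j'}|^2\Big]\frac{\dd\zeta}{(2\pi)^d}.
\]

\emph{Step 3: the covariance.} By \eqref{eq:narrow} and dominated convergence, we may pass to the limit in
\eqref{eq:cov}, and $P^j_s$ becomes $u_j\Theta^0_j(t,y)\dd y$. For $\zeta\ne0$,
\[
 2\sum_{j,\alpha}u_j\Theta^0_j\int_0^\infty\widehat Z\,\widehat Z^{\,*}\dd r
 =\int_0^\infty e^{-rA_0}\,2\diag(u_j\Theta^0_j)\,e^{-rA_0^{\!\top}}\dd r=\Sigma_0 .
\]
This gives the other two terms of \eqref{eq:bdil}.
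\end{proof}

\section{The noise, and the proof of the main theorem}\label{sec:proof}

It remains to find the limit of the linear part $z=\mathcal T_\eta(h_0,\mart)$ and to collect the estimates.

\begin{proposition}[Limit of the linear part]\label{prop:linear}
$\sqrt N(z,\mart)\Rightarrow(V,M)$ in $C([0,T];H^{-k-2})\times C([0,T];H^{-k})$.
\end{proposition}

\begin{proof}
We first prove that $\sqrt N(h_0,\mart)\Rightarrow(V^0,M)$, and then apply the map \eqref{eq:Tmap}.

\emph{Step 1: the data and the noise.} The central limit theorem in Hilbert spaces gives $\sqrt Nh_0\Rightarrow V^0$ in
$H^{-k}$. By \eqref{eq:qv}, \eqref{eq:cell}, \eqref{eq:narrow} and $\Prob(\cG)\to1$, the scalar brackets of $\sqrt N\mart$
are bounded and converge in probability to those of $M$. The martingale central limit theorem
\cite[Thm.~7.1.4]{EK86} gives the convergence of all finite-dimensional projections, as continuous processes.

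Let $(e_a)$ be an orthonormal basis of the scalar space $H^k$, and put $\kappa_A:=\sum_{a>A}|\na e_a|^2$. The function
$\kappa_0$ is constant, by translation invariance of the norm. So each $\kappa_A$ is bounded and continuous, and
$\kappa_A\downarrow0$. By Doob's inequality and \eqref{eq:narrow},
\[
 \limsup_{N\to\infty}N\,\E\sup_t\sum_{a>A}\br{\mart_i(t),e_a}^2\le8\int_0^T\br{u_i\Theta^0_i,\kappa_A}\dd s,
\]
which tends to $0$ as $A\to\infty$. Hence $\sqrt N\mart\Rightarrow M$ in $C([0,T];H^{-k})$.

For a deterministic step function $\phi:[0,T]\to H^k$, let $Y:=\sqrt N\int_0^\cdot\br{\mathrm d\mart,\phi}$. Then
$\exp(\mathrm iY+\frac12\br Y)$ is a bounded martingale, and $\br Y_T$ converges in probability to a constant. So
$\E[e^{\mathrm iY_T}|\mathcal F_0]$ converges in $L^1$ to a constant. The convergence of $\sqrt N(h_0,\mart)$ is therefore
joint, with independent limits.

\emph{Step 2: the solution map.} By Proposition~\ref{prop:evol}(i), the linear maps $\mathcal T_\eta$ are uniformly bounded
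from $H^{-k}\times C([0,T];H^{-k})$ to $C([0,T];H^{-k-2})$. If $G\in C([0,T];H^k)$, then
$\mathcal T_\eta(v,G)\to\mathcal T_0(v,G)$, by Proposition~\ref{prop:evol}(iv) and the convergence of $\cA_\eta$ shown in its
proof. By density, $\mathcal T_\eta(v_N,G_N)\to\mathcal T_0(v,G)$ whenever $(v_N,G_N)\to(v,G)$. The extended continuous mapping
theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the three parts in the dilated variables, and then transform back. Since $\Prob(\cG)\to1$, we may argue on $\cG$
for convergence in law.

\emph{(i).} By \eqref{eq:mild}, Proposition~\ref{prop:evol}(i), \eqref{eq:Qbound} and \eqref{eq:second},
\[
 \sqrt N\,\E\Big[\one_\cG\sup_t\|h_t-z_t\|_{H^{-k-2}}\Big]\le C\sqrt N\int_0^T\E\big[\one_\cG\|Q^N_s\|_{H^{-k}}\big]\dd s
 \le C\sqrt N\,\eps=C(N\eta^{2d})^{-1/2}.
\]
This tends to $0$, and Proposition~\ref{prop:linear} applies.

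\emph{The mean.} Now let the data be smooth. We have $\E z_t=0$, and $h_t$ and $z_t$ are bounded in $L^2(\Omega;H^{-k})$. So
\eqref{eq:mild} and Proposition~\ref{prop:LLN} give, uniformly in $t$,
\begin{equation}\label{eq:mean}
 \Big\|\E h_t-\int_0^tS(t,s)\Delta\bar Q_s\dd s\Big\|_{H^{-k-2}}\le Ce^{-L^2/2}.
\end{equation}

\emph{(ii).} By \eqref{eq:mild}, \eqref{eq:mean} and Proposition~\ref{prop:linear}, it suffices to show that
$\sqrt N\one_\cG D\to0$ in probability in $C([0,T];\cK^n)$, where
\[
 D_t:=\int_0^tS(t,s)\Delta(Q^N_s-\bar Q_s)\dd s .
\]
Corollary~\ref{cor:BG} and Proposition~\ref{prop:evol}(i) give
$\|\one_\cG\br{D_t,\phi}\|_{L^2(\Omega)}\le CL^{-2}N^{-1/2}\|\phi\|_{H^{k+2}}$. By the last formula of
Proposition~\ref{prop:evol}(i),
\[
 \br{D_t,\phi}=\int_0^t\Big(\br{Q^N_s-\bar Q_s,\Delta\phi}+\br{D_s,\cA_\eta(s)^*\Delta\phi}\Big)\dd s .
\]
For smooth data, $\cA_\eta^*$ is uniformly bounded on $H^{k+2}$. Hence
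\[
 N\,\E\Big[\one_\cG\sup_t\br{D_t,\phi}^2\Big]\le CL^{-4}\|\phi\|^2_{H^{k+4}}.
\]
The embedding of $\cK^*=H^{2d+7}_d$ into $H^{k+4}=H^{d+7}$ is Hilbert--Schmidt, since both indices drop by more than
$\frac d2$. Summing over an orthonormal basis of $(\cK^*)^n$ gives
$N\,\E[\one_\cG\sup_t\|D_t\|^2_{\cK^n}]\le CL^{-4}$.

\emph{(iii).} Let $\phi$ be a Schwartz function. For smooth data, Proposition~\ref{prop:evol} holds with any larger $k$. So
$\Delta S_\eta(t,s)^*\phi\to\Delta S_0(t,s)^*\phi$ in $H^k$, uniformly in $(t,s)$, and the limits form a compact subset of
$H^k$. By \eqref{eq:mean}, Proposition~\ref{prop:bias} and dominated convergence,
$\sup_t|\br{\eps^{-1}\E h_t-\mathsf v(t),\phi}|\to0$. The functions $\eps^{-1}\E h_t$ and $\mathsf v(t)$ are bounded in
$H^{-k-2}$, which embeds compactly into $\cK$. So the convergence holds in $C([0,T];\cK^n)$.

\emph{The original variables.} Dilations form a strongly continuous group on each $H^m_a$. So the statements on the
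fields carry over, using $H^{-k_0-2}\subset\cH$ in (i) and $H^{-d-5}\subset\cK$ in (ii). For the martingale,
integration by parts gives, on $\cG$,
\[
 M^N_i(t,\varphi)=\sqrt N\br{\mart_i(t),\varphi(e^t\cdot)}-\sqrt N\int_0^t\br{\mart_i(s),(x\cdot\na\varphi)(e^s\cdot)}\dd s .
\]
The right side is a continuous linear map from $C([0,T];H^{-k})$ to $C([0,T];H^{-k-1}_{-1})$, applied to $\sqrt N\mart$. It
sends the limit martingale of Proposition~\ref{prop:linear} to the martingale in \eqref{eq:OU}. This gives the joint
convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
We have
\[
 \sqrt N(\mu^N-u_\eta)=\sqrt N(\mu^N-\E\mu^N)+(N\eta^{2d})^{-1/2}\,N\eta^d(\E\mu^N-u_\eta).
\]
So Theorem~\ref{thm:main}(ii),(iii) give (i), and they give (ii) once $\mathsf v\not\equiv0$. If $\mathsf v\equiv0$, its
equation gives $\Delta b=0$. Then $b\equiv0$, because $b(t)\in L^2$. Part (iii) follows from Theorem~\ref{thm:main}(i) and
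the bound $\|u_\eta-u\|_{L^\infty(0,T;L^2)}\le C\eta^2$ of Proposition~\ref{prop:ueta}.
\end{proof}

\appendix
\section{The resolvent estimate and the nonlocal solution}\label{sec:app}

This appendix is deterministic, and uses the dilated variables. We first recall the Sobolevskii--Tanabe theory; see
\cite[\S5.6]{Paz83} and \cite[\S6.1]{Lun95}.

\begin{theorem}[Parabolic evolution equations]\label{thm:ST}
Let $D\hookrightarrow E$ be Banach spaces, with $D$ dense, and let $\mathsf L\in C^{1/2}([0,T];\mathcal L(D,E))$. Suppose that,
for all $t$ and $\operatorname{Re}\lambda\ge\lambda_0$, the operator $\lambda-\mathsf L(t):D\to E$ is bijective and
\begin{equation}\label{eq:res}
 |\lambda|\,\|\phi\|_E+\|\phi\|_D\le C_1\|(\lambda-\mathsf L(t))\phi\|_E .
\end{equation}
Then the following hold, with $C$ depending only on $T$, $\lambda_0$, $C_1$, the norm of $\mathsf L$ and that of the embedding.
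\begin{enumerate}[label=\normalfont(\alph*)]
\item There is a strongly continuous evolution family $U(t,s)$ on $E$ with
\[
 \|U(t,s)\|_{\mathcal L(E)}+\|U(t,s)\|_{\mathcal L(D)}+(t-s)\|U(t,s)\|_{\mathcal L(E,D)}\le C .
\]
For $\phi\in D$, $U(\cdot,s)\phi$ is the unique solution in $C([s,T];D)\cap C^1([s,T];E)$ of $y'=\mathsf Ly$, $y(s)=\phi$, and
$\pa_sU(t,s)\phi=-U(t,s)\mathsf L(s)\phi$.
\item If $F\in C^{1/2}([0,T];E)$ and $F(0)\in D$, then $y'=\mathsf Ly+F$, $y(0)=0$, has a unique solution, and
$\|y\|_{C^{1/2}([0,T];D)}\le C\big(\|F\|_{C^{1/2}([0,T];E)}+\|F(0)\|_D\big)$.
\end{enumerate}
\end{theorem}

\begin{lemma}[Resolvent estimate]\label{lem:res}
Let $m>\frac d2+1$ be an integer and fix $t\le T$. Let $\cB$ be an operator of the form \eqref{eq:Aop}, or its adjoint. Suppose
that its coefficients $\Theta_i$ and $g_{ij}$ are bounded by $C_2$ in $\R+H^m$, and that its matrix $A(x,\zeta)$ satisfies
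\ref{H3}. There are $\ell_0,\lambda_0,C_1>0$, depending only on $d$, $n$, $m$, $c$, $C_2$, $T$ and the kernels, with the following
property. For $\eta\in[0,\ell_0]$, $\ell\in(0,\ell_0]$ and $p\in\{1,2\}$, let $E:=\cE^m_p$ at scale $\ell$, and let
$D:=\{\phi\in E:\Delta\phi\in E\}$ with the graph norm. Then $\lambda-\cB\Delta:D\to E$ is bijective and satisfies
\eqref{eq:res} for $\operatorname{Re}\lambda\ge\lambda_0$.
\end{lemma}

\begin{proof}
We prove the estimate for frozen coefficients by a bound on the kernel, and then localise.

\emph{Step 1: frozen coefficients.} Let $\cB_0$ be $\cB$ with its coefficients frozen at a point $x_0$. It is the Fourier
multiplier $A(\eta\xi)$, where $A$ is $A(x_0,\cdot)$ or its transpose. Put $G(\xi):=(\lambda+|\xi|^2A(\eta\xi))^{-1}$, for
$\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$. By \ref{H3}, homogeneity and compactness, $|G|\le C(|\lambda|+|\xi|^2)^{-1}$.
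Since the $\widehat K_{ij}$ are Schwartz functions, $|\pa^\nu_\xi A(\eta\xi)|\le C_\nu|\xi|^{-|\nu|}$ for all $\eta\ge0$.

We claim that $\lambda G$ is the Fourier transform of a kernel with bounded $L^1$ norm. Rescaling $\xi$ and $\eta$, we may assume
that $|\lambda|=1$. Since $G-\lambda^{-1}=-\lambda^{-1}|\xi|^2AG$,
\[
 |\pa^\nu(G-\lambda^{-1})|\le C_\nu|\xi|^{2-|\nu|}\quad(|\xi|\le2),\qquad
 |\pa^\nu G|\le C_\nu|\xi|^{-2-|\nu|}\quad(|\xi|\ge1).
\]
Subtract from $G$ the constant $\lambda^{-1}$ times a smooth cut-off equal to $1$ near the origin. The dyadic piece of the
difference at $|\xi|\simeq2^j$ then has a kernel with $L^1$ norm at most $C4^{-|j|}$. Summing over $j\in\Z$ proves the claim.

Next, $A(\zeta)^{-1}-\diag(\Theta_i(x_0))^{-1}$ is a Schwartz function of $\zeta$, with uniform bounds. So $\cB_0^{-1}$ is the
convolution with a measure of bounded total variation. With Lemma~\ref{lem:norms}(i) and
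$\Delta\phi=\cB_0^{-1}(\lambda\phi-(\lambda-\cB_0\Delta)\phi)$, we conclude that
\begin{equation}\label{eq:frozen}
 |\lambda|\,\|\phi\|_E+\|\Delta\phi\|_E\le C\|(\lambda-\cB_0\Delta)\phi\|_E .
\end{equation}

\emph{Step 2: localisation.} Let $\kappa\in(0,1)$ and $\eta,\ell\le\kappa^2$. For $j\in\Z^d$ put $\psi_j:=\chi(\cdot/\kappa-j)$, and
let $\cB_j$ be frozen at $\kappa j$. Each cell meets the supports of boundedly many $\psi_j$, so
$\|F\|^p_E\simeq\sum_j\|\psi_jF\|^p_E$ uniformly in $\kappa$ and $\ell$. We have
\[
 (\lambda-\cB_j\Delta)(\psi_j\phi)=\psi_j(\lambda-\cB\Delta)\phi+\big([\psi_j,\cB]+(\cB-\cB_j)\psi_j\big)\Delta\phi-\cB_j[\Delta,\psi_j]\phi .
\]
The middle term depends only on the values of $\Delta\phi$ within distance $C\kappa$ of $\kappa j$. On each cell in this region, a
coefficient minus its frozen value has local $H^m$ norm at most $C(\kappa+\ell)$. This follows from
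Lemma~\ref{lem:norms}(iii) applied to its gradient, since $m-1>\frac d2$. Moreover,
\[
 [\psi_j,K^\eta*]F=\int K^\eta(y)\big(\psi_j-\psi_j(\cdot-y)\big)F(\cdot-y)\dd y,\qquad
 \|\psi_j-\psi_j(\cdot-y)\|_{m,\infty}\le C\eta/\kappa\quad(|y|\le\eta).
\]
We apply \eqref{eq:frozen} to each $\psi_j\phi$ and take the $\ell^p$ norm in $j$:
\[
 |\lambda|\,\|\phi\|_E+\|\Delta\phi\|_E\le C\|(\lambda-\cB\Delta)\phi\|_E+C\kappa\|\Delta\phi\|_E+C\kappa^{-2}\big(\|\na\phi\|_E+\|\phi\|_E\big).
\]
Fix $\kappa$ with $C\kappa\le\frac14$, and put $\ell_0:=\kappa^2$. By \eqref{eq:interp}, the last term is at most
$\frac14\|\Delta\phi\|_E+C\|\phi\|_E$. This gives \eqref{eq:res} for large $\lambda_0$.

\emph{Step 3: surjectivity.} The operators $\vartheta\cB+(1-\vartheta)\mathrm{Id}$, $0\le\vartheta\le1$, satisfy the hypotheses
uniformly, and $\lambda-\Delta:D\to E$ is bijective. The method of continuity finishes the proof.
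\end{proof}

\begin{proposition}[The nonlocal solution]\label{prop:ueta}
Assume \ref{H1}--\ref{H3}, with smooth data. For every $m$ and all small $\eta$, \eqref{eq:nonloc} has a solution with
$\|u_\eta-u\|_{L^\infty(0,T;H^m)}\le C_m\eta^2$. It coincides with any solution as in \ref{H4}.
\end{proposition}

\begin{proof}
Let $m\ge k_0+1$ be an integer, and put $\Pi_\eta(v)_i:=e^{-2t}(\sigma_i+\sum_jf(K^\eta_{ij}*v_j))v_i$. We look for
$u_\eta=u+\Delta y$, where $y(0)=0$ and
\[
 \pa_ty=\Pi_\eta(u+\Delta y)-\Pi_0(u)=\cB_\eta\Delta y+r_\eta+\mathcal Q_\eta(\Delta y).
\]
Here $\cB_\eta$ is the derivative of $\Pi_\eta$ at $u$, $r_\eta:=\Pi_\eta(u)-\Pi_0(u)$, and $\mathcal Q_\eta$ is the quadratic
remainder. By its equation, $u$ is smooth in time with values in every Sobolev space. The kernels are even, so
$r_\eta=O(\eta^2)$ in $C^1([0,T];H^{m+2})$.

For small $\eta$, $\cB_\eta$ satisfies the hypotheses of Lemma~\ref{lem:res}. So Theorem~\ref{thm:ST}(b) applies with $E=H^m$ and
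$D=H^{m+2}$, uniformly in $\eta$. Consider the functions $v\in C^{1/2}([0,T];H^m)$ with $v(0)=0$ and norm at most $C'\eta^2$. On
this set $\mathcal Q_\eta(v)(0)=0$, and $\mathcal Q_\eta$ has Lipschitz constant $O(C'\eta^2)$, because $H^m$ is an algebra and $f$
is smooth. Send $v$ to $\Delta y$, where $y$ solves the linear equation with forcing $r_\eta+\mathcal Q_\eta(v)$. For large $C'$ and
small $\eta$, this is a contraction of the set into itself. Its fixed point gives $u_\eta$.

At fixed $\eta>0$, the difference of two such solutions solves a uniformly parabolic diagonal system whose coupling terms are
bounded on $L^2$. So it vanishes, by the $L^2$ energy estimate.
\end{proof}

\end{document}
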